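\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\mn}{\mathrm{m}}

\begin{document}

\title{Structurally Stable Chain Classes of Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability conjecture has a local form, which asks whether a single structurally stable chain class must be hyperbolic. For diffeomorphisms, X. Wen and L. Wen proved this in codimension one, and the work of X. Wang removed that restriction. We prove it for flows. Let $\gamma$ be a hyperbolic closed orbit or singularity of a $C^1$ vector field on a closed manifold. If the chain class of $\gamma$ keeps its topological type under all small $C^1$ perturbations, then it is hyperbolic. There is no assumption on the dimension or the index, and the class is not assumed to be locally maximal or free of singularities. The theorem for diffeomorphisms is the special case of a suspension.
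\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $d$, and let $\mathcal X^1(M)$ be the space of $C^1$ vector fields on $M$ with the $C^1$ norm. The flow of a vector field is written $\phi_t$. A \emph{critical element} is a singularity or a closed orbit.

We write $x\dashv y$ if for every $\delta>0$ there are points $x=x_0,\dots,x_n=y$, $n\ge1$, and times $t_i\ge1$ with $d(\phi_{t_i}x_i,x_{i+1})<\delta$. The points with $x\dashv x$ form the \emph{chain recurrent set}. The relation ``$x\dashv y$ and $y\dashv x$'' divides it into compact invariant sets, the \emph{chain classes}. The class of a critical element $\gamma$ of $X$ is denoted by $C_X(\gamma)$.

A compact invariant set $\Lambda$ is \emph{hyperbolic} if there is a continuous invariant splitting $T_\Lambda M=E^s\oplus\langle X\rangle\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded by the flow. Two compact invariant sets are \emph{equivalent} if some homeomorphism $h$ between them maps singularities to singularities and regular orbits onto regular orbits, up to increasing changes of time. A vector field is \emph{structurally stable} if its flow on $M$ is equivalent to that of every nearby field. The stability conjecture of Palis and Smale was proved for diffeomorphisms by Ma\~n\'e \cite{Man2}. The case of flows was settled about ten years later.

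\bigskip
\noindent{\bf Theorem} (Hayashi \cite{Hay}; see also \cite{Wen}). {\it The chain recurrent set of a structurally stable vector field is hyperbolic.}
\bigskip

We are interested in the stability of one class, with no hypothesis on the rest of the flow. A hyperbolic critical element $\gamma$ of $X$ has a continuation $\gamma_Y$ for $Y$ near $X$, and this singles out a class of $Y$. The following definition is the version for flows of the one in \cite{WW}.

\begin{definition}\label{def}
Let $\gamma$ be a hyperbolic critical element of $X$. The class $C_X(\gamma)$ is \emph{structurally stable} if it is equivalent to $C_Y(\gamma_Y)$ for every $Y$ in some $C^1$ neighborhood of $X$.
\end{definition}

The equivalence need not be close to the identity, and it need not send $\gamma$ to $\gamma_Y$. The class need not be locally maximal, so an orbit created near it by a perturbation may lie outside the perturbed class.

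For diffeomorphisms, X. Wen and L. Wen \cite{WW} proved that a structurally stable chain class of a periodic point of index $1$ or $d-1$ is hyperbolic. X. Wen \cite{XW} studied homoclinic classes, in codimension one or away from tangencies. X. Wang \cite{Wang} then proved that a non-hyperbolic homoclinic class of a generic diffeomorphism contains periodic orbits with arbitrarily weak exponents, and deduced that structurally stable homoclinic classes of diffeomorphisms are hyperbolic. Together with the reduction in \cite{WW}, his theorem also removes the index condition for chain classes. Our main result treats all flows.

\bigskip
\noindent{\bf Theorem A.} {\it Let $\gamma$ be a hyperbolic closed orbit or a hyperbolic singularity of $X\in\mathcal X^1(M)$. If $C_X(\gamma)$ is structurally stable, then it is hyperbolic. In particular, either it is a single singularity or it contains no singularity.}
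\bigskip

The converse is classical \cite{FH}, so stability and hyperbolicity of $C_X(\gamma)$ are the same property. Theorem A contains the statement for diffeomorphisms in every index; see the end of Section \ref{sec:proof}. It says nothing about classes without critical elements, to which Definition \ref{def} does not apply. We also do not settle whether it would suffice to assume that a nonsingular class robustly contains only hyperbolic closed orbits, which would be a local form of the theorem of Gan and Wen on star flows \cite{GW2}.

Passing to flows raises two difficulties besides the singularities. An equivalence does not preserve periods, so the counting of periodic orbits used in \cite{WW} is not available. We replace it by a topological notion of isolated orbit. Also, we know of no version of Wang's theorem for flows. We do not prove one. Instead we use the fact that stability passes the density of homoclinic orbits from generic fields to \emph{all} nearby fields, including those that our perturbations produce.

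As in \cite{WW}, the theorem is first proved for generic fields and then transferred by shadowing. Section \ref{sec:closed} gives uniform estimates on closed orbits of the class. Section \ref{sec:weak} shows that they forbid homoclinic orbits with a long stretch of weak contraction. Section \ref{sec:conn} proves the connecting lemma in the form we need. Section \ref{sec:core} uses it to create such a homoclinic orbit from a weakly contracted subset of a generic class. Two ideas in that section are taken from \cite{Wang}: the generic continuity of the set of Pliss points, and the use of infinitely many connections to reach an invariant set, which goes back to Crovisier \cite{Cro}. Section \ref{sec:proof} concludes.

\section{Closed orbits in $C_X(\gamma)$}\label{sec:closed}

From now on $C_X(\gamma)$ is structurally stable. We assume $C_X(\gamma)\ne\gamma$, since otherwise there is nothing to prove. Fix an open neighborhood $\U$ of $X$ as in Definition \ref{def} and write $C_Y=C_Y(\gamma_Y)$. The classes $C_Y$, $Y\in\U$, are all equivalent, and none is a single orbit. We use two elementary facts freely: $C_Y$ is upper semicontinuous in $Y$, and an orbit whose $\alpha$-limit and $\omega$-limit sets both meet $C_Y$ lies in $C_Y$.

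At a regular point $x$, let $N_x$ be the orthogonal complement of the vector field. The \emph{linear Poincar\'e flow} $\psi_t:N_x\to N_{\phi_tx}$ is $D\phi_t$ followed by orthogonal projection. A compact invariant set without singularities is hyperbolic if and only if $\psi_t$ is hyperbolic over it \cite{Doe}. The index of a hyperbolic closed orbit $q$ is the dimension of its stable space in $N$. Its \emph{homoclinic class} $H(q)$ is the closure of the set of transverse intersections of $W^s(q)$ and $W^u(q)$. Two hyperbolic closed orbits are \emph{homoclinically related} if the stable manifold of each has a transverse intersection with the unstable manifold of the other. The closed orbits related to $q$ are dense in $H(q)$.

A non-critical orbit \emph{goes from $q_1$ to $q_2$} if its $\alpha$-limit set is $q_1$ and its $\omega$-limit set is $q_2$. The following generic properties are standard. Apart from the Kupka--Smale theorem, they come from Baire's theorem and the connecting lemma for pseudo-orbits \cite{BC}; see also \cite{GW1}, and \cite{GY, SGW} for vector fields.

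\begin{proposition}\label{generic}
There is a residual set $\mathcal R\subset\mathcal X^1(M)$ such that each $Y\in\mathcal R$ has the following properties.
\begin{enumerate}
\item $Y$ is Kupka--Smale.
\item A chain class containing a closed orbit $q$ equals $H(q)$.
\item If closed orbits $q_1,q_2$ lie in one class and $\Ind q_1\le\Ind q_2$, then $W^u(q_1)$ and $W^s(q_2)$ have a transverse intersection.
\item If two critical elements lie in one class, then so do their continuations, for all fields near $Y$.
\item If critical elements $q_1,q_2$, possibly equal, lie in a class that is not a single orbit, then some field arbitrarily close to $Y$ has an orbit going from the continuation of $q_1$ to that of $q_2$.
\end{enumerate}
\end{proposition}

Call the orbit of $x\in C_Y$ \emph{isolated} if there is $\varepsilon>0$ with this property: if $y\in C_Y$ and $d(\phi_tx,\phi_{s(t)}y)<\varepsilon$ for all $t$, where $s$ is an increasing homeomorphism of $\mathbb R$, then $y$ lies on the orbit of $x$. Equivalences preserve isolated orbits. An orbit whose closure is a nonsingular hyperbolic set is isolated, by expansiveness.

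\begin{proposition}\label{top}
The following hold for every $Y\in\U$.
\begin{enumerate}
\item $C_Y$ contains no singularity and only countably many closed orbits.
\item For any closed orbits $q_1,q_2\subset C_Y$ there is an orbit going from $q_1$ to $q_2$. The orbits going from $q_1$ to itself are dense in $C_Y$.
\item The closed orbits of $C_Y$, and the orbits going from one of them to another or to itself, are isolated.
\end{enumerate}
\end{proposition}

\begin{proof}
All the assertions are invariant under equivalence, so we may take $Y\in\mathcal R\cap\U$.

Suppose $C_Y$ contains a singularity. By items (4) and (5) of Proposition \ref{generic}, some $C_{Y'}$, $Y'\in\U$, contains an orbit going from a singularity to itself. Then so does $C_Y$, which is impossible for a Kupka--Smale field. This proves (1).

Suppose $q_1,q_2\subset C_Y$ are closed orbits with $\Ind q_1<\Ind q_2$. Then $W^u(q_1)$ and $W^s(q_2)$ meet transversely along a manifold of dimension at least two. This persists under perturbation, and the orbits in that manifold are not isolated. By items (4) and (5), some $C_{Y'}$ contains two closed orbits joined in both directions, with one of the connecting orbits not isolated. The same then occurs in $C_Y$. But for a Kupka--Smale field, two closed orbits joined in both directions have the same index, and every orbit connecting them has a hyperbolic closure. This is a contradiction.

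So all closed orbits in $C_Y$ have the same index. Now (2) and (3) follow from the first three items of Proposition \ref{generic}.
\end{proof}

We recall the elementary perturbation behind the closing lemma \cite{PR}. For a regular point $x$, let $D_x$ be a small disk through $x$, the exponential image of a ball in $N_x$. If $x$ is not periodic and $S\subset D_x$ is close to $x$, the \emph{flow box over $S$} is the union of the orbit arcs running from $S$ to $D_{\phi_1x}$.

\begin{lemma}\label{lift}
Let $\Lambda$ be a compact invariant set of $Y$ without singularities. For every $\varepsilon>0$ there is $\theta>0$ with the following property. Let $x\in\Lambda$ be non-periodic, let $S\subset D_x$ be a ball with center $u$ and radius $r$ lying sufficiently close to $x$, and let $u'\in S$ satisfy $d(u,u')\le\theta r$. Then there is a field $Z$ with $\|Z\|_{C^1}\le\varepsilon$, supported in the interior of the flow box over $S$, such that the $(Y+Z)$-orbit of $u$ leaves the box at the same point as the $Y$-orbit of $u'$.
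\end{lemma}

\begin{proof}
Constants in this proof depend only on $Y$ and $\Lambda$. Take a short interval $I\subset(\frac13,\frac23)$ of fixed length and a chart around $\phi_I(x)$ in which the first component of $Y$ is bounded away from zero. Let $\chi$ be a smooth function that passes from $0$ to $1$ inside $I$, and put
\[
\xi(t)=(1-\chi(t))\phi_tu+\chi(t)\phi_tu',\qquad e(t)=\dot\xi(t)-Y(\xi(t)).
\]
The function $e$ is $C^1$ and supported in $I$. We have $|e|\le C\theta r$, and $\dot e\to0$ uniformly as $r\to0$, by continuity of $DY$. The curve $\xi$ is a graph over the first coordinate. Extend $e$ to a field that is constant in the other coordinates, and multiply it by a bump function of width $c_0r$ around the graph. For small $c_0$ and $\theta$, the resulting field $Z$ is supported inside the flow box, and $\|Z\|_{C^1}\le C\theta/c_0+o(1)$ as $r\to0$. The curve $\xi$ is an orbit of $Y+Z$.
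\end{proof}

\begin{proposition}\label{related}
For every $Y\in\U$ we have $C_Y=H(\gamma_Y)$, and every hyperbolic closed orbit $q\subset C_Y$ is homoclinically related to $\gamma_Y$. In particular, the continuation of $q$ stays in the class for all fields near $Y$.
\end{proposition}

\begin{proof}
We allow $q=\gamma_Y$. By Proposition \ref{top} there are orbits going from $\gamma_Y$ to $q$ and from $q$ to $\gamma_Y$. Let $x$ lie on any such orbit $\Gamma$. We claim that at $x$ the tangent spaces of the corresponding unstable and stable manifolds meet only along the flow direction.

If not, their traces in $D_x$ have a common tangent line. So there are points $u_n\to x$ in the unstable trace and $u_n'$ in the stable trace with $u_n\ne x$ and $d(u_n,u_n')=o(d(u_n,x))$. Pass to a subsequence for which the balls with centers $u_n$ and radii $d(u_n,x)/4$ are disjoint and Lemma \ref{lift} sends $u_n$ to $u_n'$ by a field $Z_n$ of norm at most $2^{-n}\varepsilon$. For small $\varepsilon$, the field $Y'=Y+\sum Z_n$ is in $\U$.

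The orbit $\Gamma$ is not recurrent. So, if the first terms are discarded, the supports avoid $\overline\Gamma$, the negative orbits of the $u_n$, the positive orbits of the $u_n'$ after they leave the box, and, when $q\ne\gamma_Y$, a fixed connecting orbit in the opposite direction. Hence $\Gamma$ and the $Y'$-orbits of the $u_n$ lie in $C_{Y'}$. These orbits converge uniformly to $\Gamma$, so $\Gamma$ is not isolated. This contradicts Proposition \ref{top} and proves the claim.

Applied in both directions, the claim gives $\Ind q\le\Ind\gamma_Y\le\Ind q$, and then transversality. Since the homoclinic orbits of $\gamma_Y$ are dense in $C_Y$, we get $C_Y=H(\gamma_Y)$.
\end{proof}

Uniform estimates come from the following theorem. We write $\mn(A)=\|A^{-1}\|^{-1}$.

\begin{theorem}[Liao \cite{Liao1}, Ma\~n\'e \cite{Man1}]\label{LM}
Consider a family of periodic sequences $(A_i)$ of isomorphisms between Euclidean spaces of a fixed dimension, with $\|A_i^{\pm1}\|$ uniformly bounded. Suppose that, for some $\varepsilon>0$, every $\varepsilon$-perturbation of a sequence of the family, with the same period, has a hyperbolic product over the period. Then there are $m\ge1$, $C>0$ and $0<\lambda<1$ such that every sequence of the family, of period $n$, satisfies
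\[
\|A^m|_{E^s_i}\|\le\lambda\,\mn(A^m|_{E^u_i}),\quad
\prod_{j=0}^{l-1}\|A^m|_{E^s_{jm}}\|\le C\lambda^l,\quad
\prod_{j=0}^{l-1}\mn(A^m|_{E^u_{jm}})\ge C^{-1}\lambda^{-l}.
\]
Here $l=[n/m]$, and $A^m$ denotes a product of $m$ consecutive terms.
\end{theorem}

When an orbit $\phi_u(x)$ is understood, we abbreviate $\int_s^ta(\phi_ux)\,du$ to $\int_s^ta$. The supremum of $|a|$ is written $\|a\|$.

\begin{proposition}\label{est}
There are a neighborhood $\V\subset\U$ of $X$, continuous functions $a,b:M\to\mathbb R$ and constants $C,\eta>0$ with the following properties. For $Y\in\V$ there is a $\psi_t$-invariant splitting $N=E\oplus F$ over $C_Y$, continuous in the pair $(Y,x)$, and:
\begin{enumerate}
\item $b\ge a+4\eta$;
\item for $x\in C_Y$ and $t\ge0$,
\[
\|\psi_t|_{E(x)}\|\le Ce^{\int_0^ta-2\eta t},\qquad \mn(\psi_t|_{F(x)})\ge C^{-1}e^{\int_0^tb+2\eta t};
\]
\item on every hyperbolic closed orbit in $C_Y$, the time average of $a$ is at most $-4\eta$ and that of $b$ is at least $4\eta$.
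\end{enumerate}
\end{proposition}

\begin{proof}
Take a ball $\U_1$ around $X$ whose double lies in $\U$. Since $C_X$ has no singularity, we may shrink $\U_1$ and rescale time so that all closed orbits in the classes $C_Y$, $Y\in\U_1$, have period at least $1$. Let $Y\in\U_1$ be smooth and let $q\subset C_Y$ be a hyperbolic closed orbit of period $\tau$. Starting at any point, divide $q$ into $[\tau]$ arcs $[t_i,t_{i+1}]$ of equal duration, and let $A_i$ be the linear Poincar\'e maps along them. We check that the family of all these sequences satisfies the hypothesis of Theorem \ref{LM}.

Suppose that $(e^{B_i}A_i)$ has a non-hyperbolic product, where the $B_i$ are small. Let $s_0\in(0,1]$ be the first $s$ for which $(e^{sB_i}A_i)$ has a non-hyperbolic product. We realize this path as in Franks' lemma \cite{Fra}. On $[t_i,t_{i+1}]$ put
\[
B(t)=\dot\chi(t)\,\psi_{t-t_{i+1}}B_i\,\psi_{t_{i+1}-t},
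\]
where $\chi$ passes smoothly from $0$ to $1$ inside the interval. In tubular coordinates $(t,v)$ around $q$, let $Z=\beta(|v|/r)B(t)v$, with $\beta$ a fixed bump function equal to $1$ near $0$. Then $q$ is a closed orbit of $Y+sZ$ with linear Poincar\'e maps $e^{sB_i}A_i$. Moreover $\|Z\|_{C^1}\le C_0\max\|B_i\|+O(r)$, where $C_0$ is uniform on $\U_1$.

Near $q$, the orbits of $Y+s_0Z$ solve an equation $dv/dt=A(t)v+O(|v|^2)$. Cutting off the quadratic term very close to $q$, we get an arbitrarily $C^1$-small field $W$, vanishing on $q$ together with its derivative, such that $Y+s_0(Z+W)$ has a linear return map near $q$. If $\max\|B_i\|$ is below a uniform constant, the path $Y_s=Y+s(Z+W)$, $0\le s\le s_0$, stays in $\U$.

The condition $q\subset C_{Y_s}$ is closed in $s$. It is open on $[0,s_0)$ by Proposition \ref{related}. So it holds at $s_0$. At that parameter the linear return map has an eigenvalue of modulus one. Hence it preserves arbitrarily small segments or disks consisting of recurrent points. They are connected, so they lie in the class of $q$. Thus $q$ is not isolated, contrary to Proposition \ref{top}.

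Theorem \ref{LM} therefore applies. Let $\mu_q$ be the invariant probability on $q$. We obtain uniform constants $C_1,\kappa>0$ such that, for $x\in q$ and $t\ge0$,
\begin{gather}
\|\psi_t|_{E^s(x)}\|\le C_1e^{-\kappa t}\,\mn(\psi_t|_{E^u(x)}),\label{dom}\\
\int\log\|\psi_t|_{E^s}\|\,d\mu_q\le C_1-\kappa t,\qquad
\int\log\mn(\psi_t|_{E^u})\,d\mu_q\ge\kappa t-C_1.\label{avg}
\end{gather}
For long periods, \eqref{avg} follows by averaging the logarithms of the product inequalities over the starting point and using subadditivity. For bounded periods, the return maps are bounded and stay hyperbolic when multiplied by scalars in a fixed neighborhood of $1$. So their spectra are uniformly away from the unit circle, which also gives \eqref{avg}.

By Proposition \ref{related} and smooth approximation, \eqref{dom} and \eqref{avg} hold for all hyperbolic closed orbits in $C_Y$, for every $Y\in\U_1$. These orbits are dense in $C_Y$ and have the same index. Thus $E^s\oplus E^u$ extends to a dominated splitting $E\oplus F$ over $C_Y$. It is continuous in $(Y,x)$, because the constants are uniform and a dominated splitting with given dimensions is unique.

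Fix $T$ large and define on $C_Y$
\[
\varphi^E_Y=\tfrac1T\log\|\psi_T|_E\|,\qquad \varphi^F_Y=\tfrac1T\log\mn(\psi_T|_F).
\]
Then $\varphi_Y^F-\varphi_Y^E\ge\kappa/2$, and their averages on hyperbolic closed orbits are at least $\kappa/2$ and at most $-\kappa/2$, respectively. Cutting $[0,t]$ into blocks of length $T$ and averaging over the position of the first cut gives $\log\|\psi_t|_E\|\le\int_0^t\varphi^E_Y+O(1)$, and similarly for $F$. Extend $\varphi^E_X,\varphi^F_X$ continuously to $M$, keeping their difference at least $\kappa/2$. Put $\eta=\kappa/100$, $a=\varphi^E_X+3\eta$ and $b=\varphi^F_X-3\eta$. For $Y$ near $X$, the extensions differ from $\varphi^E_Y,\varphi^F_Y$ by less than $\eta$ on $C_Y$. This gives (1)--(3).
\end{proof}

These conclusions are symmetric under time reversal, which replaces $(E,F,a,b)$ by $(F,E,-b,-a)$. It will therefore be enough to study $E$.

\section{Weak homoclinic orbits}\label{sec:weak}

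Let $V$ be a small neighborhood of $C_X$, and shrink $\V$ so that $C_Y\subset V$ for $Y\in\V$. Fix $Y\in\V$ and $B\ge0$. A point is \emph{$B$-stable} if its positive orbit lies in $V$ and $\int_0^ta\le B$ for all $t\ge0$. It is \emph{$B$-unstable} if its negative orbit lies in $V$ and $\int_{-t}^0b\ge-B$ for all $t\ge0$. An orbit arc in $V$, parametrized by $[0,T]$, is a \emph{$B$-string} if
\[
\int_0^Ta\le0\le\int_0^Tb,\qquad\text{and}\qquad \int_0^ta\le B,\quad\int_t^Tb\ge-B\quad(0\le t\le T).
\]

The next lemma is a form of Liao's shadowing lemma \cite{Liao2}, proved with weights as in \cite{Gan}. We give the proof because we need $\delta$ to be independent of $Y$, and $\V$ to be independent of $B$.

\begin{lemma}\label{shadow}
If $V$ and $\V$ are small enough, there is $T_0>0$ such that for every $B$ there is $\delta=\delta(B)>0$ with the following property. Let $Y\in\V$, let $z$ be $B$-unstable and $y$ be $B$-stable, and suppose $d(z,y)<\delta$.
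\begin{enumerate}
\item Some orbit has $\alpha$-limit set $\alpha(z)$ and $\omega$-limit set $\omega(y)$.
\item If $y,z\in C_Y$, then every $B$-string of duration $T\ge T_0$ with both ends within $\delta$ of $z$ satisfies $\int_0^Ta\le-3\eta T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $T_0$ with $Ce^{-\eta T_0}\le1/8$. We consider two kinds of pseudo-orbits. The first consists of the negative orbit of $z$, then some number of copies of the string, possibly none, then the positive orbit of $y$. The second repeats the string periodically. On the three types of pieces define a weight $w$ by
\[
w(t)=e^{-\int_t^0(b+\eta)},\qquad
w(t)=\max\big(e^{\int_0^ta},\,e^{-\int_t^Tb}\big),\qquad
w(t)=e^{\int_0^t(a-\eta)},
\]
respectively. Then $w=1$ at all jumps, $w\le e^B$, and $w\to0$ along the two half-orbits. Also $a-\eta\le(\log w)'\le b+\eta$ almost everywhere.

Divide each piece into steps of duration in $[T_0,2T_0]$. Let $x_j$ be the initial points of the steps and $w_j$ their weights. Let $f_j$ be the holonomy from a ball of radius $\rho$ in $N_{x_j}$ to $N_{x_{j+1}}$. Extend the splitting over $C_X$ continuously to $V$ and project it to the normal spaces of $Y$. Each step is close to an arc of $X$ in $C_X$. So, given $\varepsilon>0$, for small $V,\V,\rho$ and $\delta$ we can write $f_j=A_j+R_j$, where $A_j$ is linear and preserves the extended splitting, and
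\[
\|A_j|_E\|\le\frac{w_{j+1}}{4w_j},\qquad \mn(A_j|_F)\ge\frac{4w_{j+1}}{w_j},\qquad \operatorname{Lip}R_j\le\varepsilon.
\]
Moreover $R_j(0)=0$, except at the jumps, where $R_j(0)=O(\delta)$.

Give sequences $v_j\in N_{x_j}$ the norm $\sup|v_j|/w_j$. The operator $(v_j)\mapsto(v_{j+1}-A_jv_j)$ is inverted by summing geometric series, forward on $E$ and backward on $F$. The norm of the inverse and the ratios $w_j/w_{j+1}$ have bounds independent of $B$ and $Y$. So we can fix $\varepsilon$, and with it $V,\V,\rho$, such that the equations $v_{j+1}=f_j(v_j)$ become a fixed point problem for a contraction of a ball of radius $C_2\delta$. Here $C_2$ is uniform, and we require $C_2\delta e^B\le\rho$. Its unique solution is an orbit with $|v_j|\le C_2\delta w_j$. This proves (1).

For the periodic pseudo-orbit, uniqueness shows that the solution is a closed orbit $q$. The same contraction estimate excludes nonzero bounded solutions of the linearized equations, so $q$ is hyperbolic. For the pseudo-orbit of the first kind with $n$ copies of the string, the solution lies in $C_Y$, since its limit sets do. As $n\to\infty$, the middle part of this solution converges to $q$, again by uniqueness. Hence $q\subset C_Y$, and the average of $a$ on $q$ is at most $-4\eta$. If $\delta e^B$ is small, this average differs from the average on the string by less than $\eta$. This proves (2).
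\end{proof}

Fix a small $r_0>0$. Let $W^s_{loc}(\gamma_Y)$ and $W^u_{loc}(\gamma_Y)$ be the compact sets of points whose positive, respectively negative, orbit stays within distance $r_0$ of $\gamma_Y$. After shrinking $\V$, these half-orbits converge to $\gamma_Y$ at a uniform exponential rate. By Proposition \ref{est}(3), there is $B_0$ such that every arc of duration $t$ in either set satisfies
\begin{equation}\label{local}
\int a\le B_0-3\eta t,\qquad\int b\ge-B_0.
\end{equation}

\begin{proposition}\label{ear}
For every $B\ge0$ there is $\ell_0$ with the following property. Let $Y\in\V$, $x\in W^u_{loc}(\gamma_Y)$ and $\phi_\ell x\in W^s_{loc}(\gamma_Y)$. If
\[
\int_t^\ell(a+2\eta)\ge-B\qquad\text{for all }t\in[0,\ell],
\]
then $\ell\le\ell_0$.
\end{proposition}

\begin{proof}
The orbit of $x$ lies in $C_Y$. Put $\delta=\delta(B+2B_0)$ and fix $p\in\gamma_Y$. This point is $B_0$-stable and $B_0$-unstable. There is $\tau$, independent of $Y$, $x$ and $\ell$, such that every interval of length $\tau$ in $(-\infty,-\tau]$ or in $[\ell+\tau,\infty)$ contains a time at which the orbit is $\delta$-close to $p$. Choose such a time $t_2\in[\ell+\tau,\ell+2\tau]$.

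For $s\le0$ let $I(s)=\max_{0\le t\le t_2}\int_s^ta$. By \eqref{local}, $I(s)\to-\infty$ as $s\to-\infty$. Let $s_0\le-\tau$ be the largest number such that $I\le0$ on $(-\infty,s_0]$. Then $s_0=-\tau$ or $I(s_0)=0$. Choose $t_1\in[s_0-\tau,s_0]$ at which the orbit is $\delta$-close to $p$.

We have $\int_{t_1}^ta\le B_0$ for $t_1\le t\le0$, and $\int_{t_1}^ta\le0$ for $0\le t\le t_2$. Since $b\ge a+4\eta$, the hypothesis and \eqref{local} give
\[
\int_t^{t_2}b\ge-B-2B_0\quad(t_1\le t\le t_2),\qquad\int_{t_1}^{t_2}b\ge2\eta\ell-B-2B_0.
\]
So for large $\ell$ the arc $[t_1,t_2]$ is a $(B+2B_0)$-string. In both cases for $s_0$, the hypothesis gives
\[
\int_{t_1}^{t_2}a\ge-2\eta\ell-B-4\tau\|a\|.
\]
As $t_2-t_1\ge\ell$, this contradicts Lemma \ref{shadow}(2), with $y=z=p$, once $\ell$ exceeds a bound depending only on $B$.
\end{proof}

\section{Connecting inside a prescribed set}\label{sec:conn}

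We need the connecting lemma of Hayashi \cite{Hay, WX}, together with information on where the new orbit runs. That information is familiar for diffeomorphisms \cite{Arn, BC}. Since our argument depends on it, we include a proof for flows.

\begin{theorem}\label{conn}
Let $\Lambda$ be a compact invariant set of $Y$ without singularities, and let $\varepsilon>0$. There is an integer $n_0$ with the following property. For every non-periodic $x\in\Lambda$, every neighborhood of $\phi_{[0,n_0]}(x)$ contains a compact set $\Delta$ and a neighborhood $O\subset\Delta$ of $x$ such that the following holds.

Let $Y'$ be a field equal to $Y$ on $\Delta$. Let $\Gamma_1$ be an orbit arc of $Y'$ from a point $p\notin\Delta$ to $O$, and $\Gamma_2$ an orbit arc of $Y'$ from $O$ to a point $p'\notin\Delta$. Then there is a field $Z$ supported in $\Delta$, with $\|Z\|_{C^1}\le\varepsilon$, such that $Y'+Z$ has an orbit arc from $p$ to $p'$ contained in $\Gamma_1\cup\Gamma_2\cup\Delta$.
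\end{theorem}

The proof follows Hayashi's scheme of shortcuts, as organized in \cite{Arn, BC}. Its linear part is a variant of Pugh's lemma \cite{PR}, which we derive from a normalization used by Barthe \cite{Bar} and Forster \cite{For}.

\begin{lemma}\label{linear}
Given $A_0,\dots,A_{n_0-1}\in GL(k,\mathbb R)$, there are a Euclidean norm $|\cdot|_*$ on $\mathbb R^k$, numbers $\rho_n>0$, and linear maps $\Pi_n$, self-adjoint and nonnegative for this norm, such that
\[
\sum_n\Pi_n=\mathrm{Id},\qquad |A_nv|\ge\rho_n|v|_*,\qquad |A_n\Pi_nv|\le\frac k{n_0}\rho_n|v|_*.
\]
\end{lemma}

\begin{proof}
Put $H_n=A_n^{-1}(A_n^{-1})^T$, and $G=\sum t_nH_n$ with $t_n>0$. The function $\log\det G-\frac k{n_0}\sum\log t_n$ is invariant under scaling. On $\{\max t_n=1\}$ it tends to $+\infty$ when some $t_n\to0$. So it has a minimum, at which $t_n\operatorname{tr}(G^{-1}H_n)=k/n_0$ for all $n$. Define
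\[
|v|_*=|G^{-1/2}v|,\quad \Pi_n=t_nH_nG^{-1},\quad M_n=G^{-1/2}A_n^{-1},\quad\rho_n=\|M_n\|^{-1}.
\]
The $\Pi_n$ are self-adjoint and nonnegative for $|\cdot|_*$ and sum to the identity, and $|v|_*=|M_nA_nv|$. Finally, $A_n\Pi_nv=t_nM_n^TG^{-1/2}v$ and $t_n\|M_n\|^2\le t_n\operatorname{tr}(G^{-1}H_n)=k/n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Put $k=d-1$. Let $\theta$ be a quarter of the constant in Lemma \ref{lift}, and let $J=1+1/\theta$. In an open Euclidean ball of dimension $k$, write $\lambda(v)$ for the distance from $v$ to the boundary. A Whitney decomposition partitions the ball into cells such that the cell of $v$ has diameter at most $\lambda(v)/10$, and the ball with center $v$ and radius $\lambda(v)/2$ meets at most $\nu$ cells. Here $\nu$ depends only on $k$. We can arrange that one cell, the central one, is a neighborhood of the center. Choose $n_0$ with $2\nu J^{2\nu}k/n_0\le1/100$.

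Identify $D_x$ with a ball in $\mathbb R^k$. Let $P_n:D_x\to D_{\phi_nx}$ be the holonomy, and apply Lemma \ref{linear} to $A_n=DP_n(0)$. Take a small $|\cdot|_*$-ball $\Omega$ around $0$, partitioned as above. We choose it so that, near $\Omega$, the distance $d(P_nv,P_nv')$ is within a factor $2$ of $|A_n(v-v')|$. Let $\Delta$ be the tube of orbits through $\overline\Omega$, from slightly before $D_x$ to $D_{\phi_{n_0}x}$. It is embedded, since $x$ is not periodic. Let $O$ be so small that its points flow inside $\Delta$ to or from the central cell. We may then assume that $\Gamma_1$ ends, and $\Gamma_2$ starts, in that cell.

Following $\Gamma_1$ and then $\Gamma_2$ gives a finite ordered list of passages through the tube. Each has an entrance $u\in\Omega$ and an exit $P_{n_0}u'$. We have $u=u'$, except for one passage, for which $u$ and $u'$ lie in the central cell. Between consecutive passages we follow a piece of $\Gamma_1$ or $\Gamma_2$.

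\smallskip
\noindent\emph{First shortcuts.} Go through the list in order. Join the entrance of the current passage to the exit of the last passage that uses the same cell, and delete everything in between. Now different passages use different cells. For each one put
\[
y_n=u+\sum_{i<n}\Pi_i(u'-u),\qquad 0\le n\le n_0.
\]
Then $|y_n-u|_*\le\lambda(u)/10$. The pair $(y_n,y_{n+1})$ is its \emph{step at level $n$}, and we assign to it the \emph{size} $s=(k/n_0)\rho_n\lambda(u)$. A step $(y,y')$ of size $s$ satisfies $|A_n(y'-y)|\le s$. Its \emph{ellipsoid} is $\{v:|A_n(v-y)|\le s/\theta\}$.

\smallskip
\noindent\emph{Second shortcuts.} Treat the levels $n=0,1,\dots,n_0-1$ in order. Suppose that the ellipsoids of two steps $(y,y')$ and $(z,z')$ at level $n$ meet. Let their sizes be $s$ and $t$, with the first step earlier in the list. Replace them by the step $(y,z')$, of size $J(s+t)$, and delete everything between them. The bound on the length of a step remains valid. Repeat until the ellipsoids at level $n$ are disjoint. At other levels this operation only deletes steps.

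Consider a step $(y,y')$ of size $s$, obtained by merging $j$ original steps. These come from passages with entrances $u_1,\dots,u_j$ in different cells. Label them so that $\lambda(u_1)$ is the largest of the $\lambda(u_i)$. By induction,
\[
s\le jJ^{j-1}(k/n_0)\rho_n\lambda(u_1),
\]
and the starting point $v$ of each of these original steps satisfies $|A_n(v-y)|\le s$. If $j\le2\nu$, those starting points and the ellipsoid are all within $|\cdot|_*$-distance $\lambda(u_1)/100$ of $y$. Then the ellipsoid and all the $u_i$ lie within $\lambda(u_1)/2$ of $u_1$, and so $j\le\nu$. Since a merger joins only two steps, induction shows that $j\le\nu$ always holds. In particular all ellipsoids lie in $\Omega$.

Finally, Lemma \ref{lift} realizes each remaining step at level $n$ by a perturbation of norm at most $\varepsilon$, supported over its ellipsoid between $D_{\phi_nx}$ and $D_{\phi_{n+1}x}$. The supports are disjoint, and $Z$ is the sum of these perturbations. The new arc consists of passages through $\Delta$ and pieces of $\Gamma_1\cup\Gamma_2$.
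\end{proof}

\section{Excluding weak sets}\label{sec:core}

Put $c=a+\eta$, so that $a\le c\le b$. For $Y\in\V$ and $L>0$ define
\[
G_L(Y)=\Big\{x\in C_Y:\int_0^tc\le1\text{ for }0\le t\le L\Big\},\qquad P_Y=\bigcap_{L>0}G_L(Y).
\]
These sets are compact, and the points of $P_Y$ are $1$-stable. Along the positive orbit of a point of $W^s(\gamma_Y)\cap C_Y$, the integral $\int_0^tc$ tends to $-\infty$. At a time where it is maximal, the orbit is in $P_Y$. Thus
\begin{equation}\label{hit}
\text{every positive orbit in $W^s(\gamma_Y)\cap C_Y$ meets $P_Y$.}
\end{equation}
The map $Y\mapsto P_Y$ is upper semicontinuous, so it is continuous at the points of a residual subset of $\V$.

Call $x$ a \emph{record} if $\int_{-t}^0c\ge0$ for all $t\ge0$. A record in $C_Y$ is $0$-unstable. We will use twice the following immediate observation:
\begin{equation}\label{max}
\begin{gathered}
\text{if $x\in G_L(Y)$, $s\le0$, and $t\mapsto\textstyle\int_0^tc$ attains its maximum}\\
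\text{over $[s,0]$ at $s$, then $\phi_sx\in G_L(Y)$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{core}
Let $Y\in\V$ be a continuity point of $Y\mapsto P_Y$. For every $L$ there is $T(L)$ such that every orbit arc in $C_Y$ of duration $T(L)$ meets $G_L(Y)$.
\end{proposition}

\begin{proof}
Suppose that $C_Y$ contains arbitrarily long arcs disjoint from $G_L=G_L(Y)$. Let $\delta=\delta(1)$. Increasing $L$, we may assume that $G_L$ lies in the $\delta/2$-neighborhood of $P_Y$. We will construct homoclinic orbits that contradict Proposition \ref{ear}.

\medskip
\noindent{\bf Step 1. A weak set with a robust way back to the class.}
The set $G_L$ is closed and $W^s(\gamma_Y)\cap C_Y$ is dense in $C_Y$, so the long arcs can be taken in $W^s(\gamma_Y)$. By \eqref{hit} we can continue them until they first meet $G_L$. Let $z'\in G_L$ be a limit of these meeting points. Every point on the negative orbit of $z'$ satisfies
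\begin{equation}\label{weak}
\max_{0\le t\le L}\int_0^tc\ge1.
\end{equation}
Hence along the orbit of $z'$ the integral $\int_0^tc$ tends to $-\infty$ as $t\to-\infty$. Let $z$ be a point where it attains its maximum over $t\le0$. Then $z$ is a record, and $z\in G_L$ by \eqref{max}.

Put $K=\alpha(z)$, and let $\widehat K$ be the union of $K$ and the negative orbit of $z$. All points of $K$ satisfy \eqref{weak}. So $K$ is disjoint from $\gamma_Y$, and hence from its stable and unstable manifolds.

Write $U(\rho)=\{x:d(x,K)<\rho\}$. Choose $r>0$ such that $\overline{U(r)}$ misses $W^s_{loc}(\gamma_Y)\cup W^u_{loc}(\gamma_Y)$, and also misses $z$ unless $z\in K$. Taking $r$ small, we can choose $\varepsilon>0$ such that every $Y'$ with $\|Y'-Y\|_{C^1}\le3\varepsilon$ lies in $\V$ and satisfies:
\begin{enumerate}
\item[(i)] $P_{Y'}$ contains a point at distance less than $\delta$ from $z$;
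\item[(ii)] $\max_{0\le t\le L}\int_0^tc\ge1/2$ along the $Y'$-orbit of every point of $\overline{U(r)}$.
\end{enumerate}
Property (i) is where the continuity of $P_Y$ is used.

Call $\rho$ \emph{regular} for $Y'$ if it is not the maximum of $d(\cdot,K)$ on any closed orbit in $C_{Y'}$. By Proposition \ref{top}, only countably many numbers are not regular. If $\rho$ is regular, a point of $C_{Y'}$ at distance $\rho$ from $K$ with a half-orbit in $\overline{U(\rho)}$ is not periodic.

\medskip
\noindent{\bf Step 2. An orbit from $\gamma_Y$ to the weak set.}
By Proposition \ref{top}, there are orbit arcs in $C_Y$ that start in $W^u_{loc}(\gamma_Y)$ and end at points converging to $K$. For small $\rho$, let $x_n(\rho)$ be the last point of the $n$th arc at distance $\rho$ from $K$. Since $K$ is invariant, the duration of the rest of the arc tends to infinity. So every limit of the $x_n(\rho)$ has its positive orbit in $\overline{U(\rho)}$.

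We choose regular numbers $r/4>\rho_1>\rho_2>\cdots\to0$ inductively. Once $\rho_j$ is chosen, pass to a further subsequence so that $x_n(\rho_j)$ converges to a point $p_j\in C_Y$. This point is not periodic. Its positive orbit misses $K$. It also misses the negative orbit of $z$, since either $z\in K$ or $z\notin\overline{U(r)}$. Apply Theorem \ref{conn} at $p_j$, with perturbation size $2^{-j}\varepsilon$, to get sets
\[
O_j\subset\Delta_j\subset U(2\rho_j)\setminus\widehat K.
\]
Then choose $\rho_{j+1}$ so that $\overline{U(2\rho_{j+1})}$ misses $\Delta_j$.

Subarcs of the given arcs provide an arc $\sigma_0$ from a point $x\in W^u_{loc}(\gamma_Y)$ to $O_1$, and arcs $\sigma_j\subset\overline{U(\rho_j)}$ from $O_j$ to $O_{j+1}$ for $j\ge1$. Extending $\sigma_0$ backward, we may assume $\phi_1x\in W^u_{loc}(\gamma_Y)$. The tubes $\Delta_j$ are pairwise disjoint, and $\sigma_j$ misses $\Delta_i$ for $i<j$. We can therefore apply Theorem \ref{conn} successively in $\Delta_1,\Delta_2,\dots$. This gives fields $Z_j$ such that $Y+Z_1+\dots+Z_j$ has an orbit arc from $x$ to $O_{j+1}$ contained in $\sigma_0\cup U(r/2)$.

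Let $Y_1=Y+\sum_jZ_j$. This is a $C^1$ field within $\varepsilon$ of $Y$. It equals $Y$ on $\widehat K$ and outside $U(r/2)$. For each $j$, the $Y_1$-orbit of $x$ follows the $j$th arc until it first enters $U(2\rho_{j+1})$. Since $K$ is invariant, these entrance times tend to infinity. So the positive $Y_1$-orbit of $x$ lies in $\sigma_0\cup U(r/2)$ and accumulates on $K$. It is not periodic, so it spends only a finite time in $\sigma_0\setminus U(r/2)$. Thus, for $Y_1$,
\[
\omega(x)\cap K\ne\emptyset,\qquad\omega(x)\subset\overline{U(r/2)}.
\]

The point $z$ is still $0$-unstable for $Y_1$, and $\alpha(z)=K$ is still chain transitive. By (i) and Lemma \ref{shadow}(1), some orbit of $Y_1$ has $\alpha$-limit set $K$ and has its $\omega$-limit set in $C_{Y_1}$. Since $x\in W^u(\gamma_Y)$ and $\gamma_{Y_1}=\gamma_Y$, we conclude that
\[
x\in C_{Y_1}.
\]

\medskip
\noindent{\bf Step 3. Returning in bounded time.}
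In this step orbits are those of $Y_1$ unless stated otherwise. We continue to use the local manifolds of $\gamma_Y$ for $Y$, on which $Y_1=Y$. Choose $r'\in(r/2,r)$ regular for $Y_1$, and $t_0>1$ with $\phi_tx\in U(r')$ for all $t\ge t_0$.

Apply Proposition \ref{top} to $Y_1$. There are points $x_n\in D_x\cap C_{Y_1}\cap W^s(\gamma_Y)$ converging to $x$. Let $e_n$ be the first point on the orbit of $x_n$, after time $t_0$, at distance $r'$ from $K$. The time needed to reach it tends to infinity. Passing to a subsequence, $e_n\to e\in C_{Y_1}$, and the negative orbit of $e$ lies in $\overline{U(r')}$. Thus $e$ is not periodic. It is not in $\gamma_Y$ or $\omega(x)$. It is not on the orbit of $x$ either, because $\alpha(x)=\gamma_Y$. Hence the orbit of $e$ misses the closure of the orbit of $x$.

Apply Theorem \ref{conn} to $Y_1$, $C_{Y_1}$ and $\varepsilon$, at the point $\phi_{-n_0}e$. We get $O\subset\Delta\subset U(r)$, with $\Delta$ disjoint from the closure of the orbit of $x$. By Proposition \ref{top} there is an arc $\Gamma_2$ from $O$ to $W^s_{loc}(\gamma_Y)$. We fix it once and for all.

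Take a thin flow box around $\phi_{[0,1]}(x)$. We choose it disjoint from $\overline{U(r)}$ and from the closure of the positive orbit containing $\Gamma_2$. We also require that $\phi_{(-\infty,t_0]}(x)$ meets it only in $\phi_{[0,1]}(x)$. For large $n$, Lemma \ref{lift} gives a perturbation of norm at most $\varepsilon$ in this box that sends $x$ onto the orbit of $x_n$. The perturbed field has an arc $\Gamma_1$ from $x$ to $\phi_{-n_0}e_n\in O$, which spends time at most $t_0+1$ outside $U(r)$. The arc $\Gamma_2$ is unaffected.

Now Theorem \ref{conn} gives a field $Y_n'$, within $3\varepsilon$ of $Y$, with an orbit arc from $x$ to the end of $\Gamma_2$ contained in $\Gamma_1\cup\Gamma_2\cup\Delta$. The negative orbit of $x$ and the positive orbit of the end of $\Gamma_2$ are unchanged. So the arc runs from $W^u_{loc}(\gamma_{Y'_n})$ to $W^s_{loc}(\gamma_{Y'_n})$. Its duration $\ell_n$ tends to infinity, because it follows $\Gamma_1$ until it meets $\Delta$, and $\Delta$ misses the positive $Y_1$-orbit of $x$. The time it spends outside $U(r)$ is at most a constant $T_1$ independent of $n$, namely $t_0+1$ plus the duration of $\Gamma_2$.

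Start at any time $t\in[0,\ell_n]$ and advance along the arc as follows. From a point of $\overline{U(r)}$, use (ii) to advance by at most $L$ while increasing the integral of $c$ by at least $1/2$. From any other point, advance to the next point of $\overline{U(r)}$, or to the end. Stop when the remaining time is less than $L$. The process is finite, and it shows that
\[
\int_t^{\ell_n}(a+2\eta)\ge\int_t^{\ell_n}c\ge-\|c\|(L+T_1).
\]
The bound is independent of $n$ and $t$, while $\ell_n\to\infty$. This contradicts Proposition \ref{ear}.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

We begin with generic fields. The argument is a version of Liao's selecting lemma \cite{Liao3}.

\begin{proposition}\label{genhyp}
For every $Y$ in a residual subset of $\V$, the class $C_Y$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $Y$ be a continuity point of $Y\mapsto P_Y$. We show that $\int c\,d\mu\le0$ for every ergodic measure $\mu$ on $C_Y$. Then $\sup_{x\in C_Y}\int_0^tc\le o(t)$, and $E$ is uniformly contracted by Proposition \ref{est}(2). Time reversal gives the expansion of $F$ on a second residual set.

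Suppose $\int c\,d\mu>0$. Choose $x\in C_Y$ such that $S(t)=\int_0^tc$ tends to $\pm\infty$ as $t\to\pm\infty$. We call $t$ a record time if $\phi_tx$ is a record, that is, if $S\le S(t)$ on $(-\infty,t]$. Record times exist. If $s$ is one, Proposition \ref{core} gives $u\in[s,s+T(L)]$ with $\phi_ux\in G_L(Y)$. Maximizing $S$ on $[s,u]$ and using \eqref{max}, we find a record time in $[s,s+T(L)]$ at which the orbit is in $G_L(Y)$.

Let $\delta=\delta(2)$. Take $n$ so large that among any $n$ points of $M$ two are at distance less than $\delta$. Choose $L_n\ge T_0$ such that $G_{L_n}(Y)$ lies in the $\delta$-neighborhood of $P_Y$. Then choose $L_{n-1},\dots,L_1\ge L_n$, in this order, with
\[
\eta L_j\ge2+\|c\|\,T(L_{j+1}).
\]
Let $r_1$ be a record time with $\phi_{r_1}x\in G_{L_1}(Y)$. Given a record time $r_j$ with $\phi_{r_j}x\in G_{L_j}(Y)$, let $s_j$ be the first later time at which $S=S(r_j)+2$. It is a record time, and $s_j>r_j+L_j$. Choose a record time $r_{j+1}\in[s_j,s_j+T(L_{j+1})]$ with $\phi_{r_{j+1}}x\in G_{L_{j+1}}(Y)$.

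Since $a=c-\eta$, we have $\int_{r_j}^ta\le2$ for $t\in[r_j,s_j]$. For $t\in[s_j,r_{j+1}]$ we have
\[
\int_{r_j}^ta\le2+\|c\|\,T(L_{j+1})-\eta L_j\le0.
\]
Each $r_j$ is a record time and $b\ge c$. It follows that, for any $i<j$, the arc $[r_i,r_j]$ is a $2$-string on which the average of $a$ is at least $-\eta$.

Choose $i<j$ with $d(\phi_{r_i}x,\phi_{r_j}x)<\delta$. The point $z=\phi_{r_i}x$ is $0$-unstable and lies within $\delta$ of a point $y\in P_Y$. This contradicts Lemma \ref{shadow}(2).
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{top}, the class $C_X\ne\gamma$ has no singularity. Take $Y\in\V$ with $C_Y$ hyperbolic, and an equivalence $h:C_X\to C_Y$. By Proposition \ref{est}(2) and time reversal, it suffices to show that $\int a\,d\mu\le0$ for every ergodic measure $\mu$ of $X$ on $C_X$.

Suppose not. On a typical orbit, $\int_0^ta$ tends to $+\infty$. Stopping at times where it reaches a new maximum, we find arcs $\sigma$ in $C_X$, of arbitrarily large duration $\ell$, such that
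\begin{equation}\label{last}
\int_t^\ell a\ge0\qquad(0\le t\le\ell).
\end{equation}

Fix a small $\varepsilon\in(0,r_0)$. Form a pseudo-orbit in $C_Y$ that follows $h(\gamma)$ for all sufficiently negative times, moves to the beginning of $h(\sigma)$, follows $h(\sigma)$, and then returns to follow $h(\gamma)$ forever. Since $C_Y$ is compact and chain transitive, for any prescribed jump size the two transitions can be given a duration bounded independently of $\sigma$. The shadowing theorem for hyperbolic sets \cite{FH} gives a nearby true orbit. It is asymptotic to $h(\gamma)$ in both directions, so it lies in $C_Y$.

The map $h^{-1}$ is uniformly continuous. It sends arcs of bounded duration to arcs of bounded duration, because an arc of small diameter in $C_X$ lies in a flow box. If the jumps are small enough, we therefore obtain an orbit arc of $X$ from $W^u_{loc}(\gamma)$ to $W^s_{loc}(\gamma)$ made of three parts. The first and last have duration bounded independently of $\sigma$. The middle one stays within $\varepsilon$ of $\sigma$ after an increasing change of time.

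By flow box coordinates, each unit subarc of $\sigma$ and the corresponding subarc of the middle part have durations, and integrals of $a$, that differ by $o(1)$ as $\varepsilon\to0$. For small $\varepsilon$, the new arc thus has duration at least $\ell/2$. By \eqref{last}, the integral of $a+2\eta$ over each of its final subarcs is bounded below independently of $\sigma$. For large $\ell$ this contradicts Proposition \ref{ear}. Hence $C_X$ is hyperbolic.
\end{proof}

We finish by checking that Theorem A contains the case of a $C^1$ diffeomorphism $f$. The only point is to realize $f$ as the return map of a $C^1$ vector field. Choose smooth diffeomorphisms $f_j$, $j\ge j_0$, within $C^1$ distance $8^{-j}$ of $f$. On the mapping torus of $f_{j_0}$, insert the geodesic isotopy from the identity to $f_{j+1}f_j^{-1}$ during the time interval $[1-2^{-j},1-2^{-j-1}]$, made flat at both ends. Its generator has $C^1$ norm $O(2^{-j})$ in space and time. The resulting field is therefore $C^1$, and its return map is $f$. Nearby fields have return maps $C^1$ close to $f$, and their chain classes are the suspensions of those of the return maps. So a structurally stable chain class of a hyperbolic periodic point of $f$, of any index, suspends to a structurally stable class of this field, and is hyperbolic.

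\begin{thebibliography}{99}

\bibitem{Arn} M.-C. Arnaud, \emph{Cr\'eation de connexions en topologie $C^1$}, Ergodic Theory Dynam. Systems 21 (2001), 339--381.

\bibitem{Bar} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem{BC} C. Bonatti and S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004), 33--104.

\bibitem{Cro} S. Crovisier, \emph{Periodic orbits and chain-transitive sets of $C^1$-diffeomorphisms}, Publ. Math. IH\'ES 104 (2006), 87--141.

\bibitem{Doe} C. Doering, \emph{Persistently transitive vector fields on three-dimensional manifolds}, Pitman Res. Notes Math. Ser. 160 (1987), 59--89.

\bibitem{FH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic Flows}, European Mathematical Society, 2019.

\bibitem{For} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002), 612--625.

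\bibitem{Fra} J. Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. 158 (1971), 301--308.

\bibitem{Gan} S. Gan, \emph{A generalized shadowing lemma}, Discrete Contin. Dyn. Syst. 8 (2002), 627--632.

\bibitem{GW1} S. Gan and L. Wen, \emph{Heteroclinic cycles and homoclinic closures for generic diffeomorphisms}, J. Dynam. Differential Equations 15 (2003), 451--471.

\bibitem{GW2} S. Gan and L. Wen, \emph{Nonsingular star flows satisfy Axiom A and the no-cycle condition}, Invent. Math. 164 (2006), 279--315.

\bibitem{GY} S. Gan and D. Yang, \emph{Morse--Smale systems and horseshoes for three dimensional singular flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 39--112.

\bibitem{Hay} S. Hayashi, \emph{Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows}, Ann. of Math. 145 (1997), 81--137; correction, 150 (1999), 353--356.

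\bibitem{Liao1} S. Liao, \emph{A basic property of a certain class of differential systems}, Acta Math. Sinica 22 (1979), 316--343.

\bibitem{Liao2} S. Liao, \emph{An existence theorem for periodic orbits}, Acta Sci. Natur. Univ. Pekinensis (1979), no. 1, 1--20.

\bibitem{Liao3} S. Liao, \emph{Obstruction sets II}, Acta Sci. Natur. Univ. Pekinensis (1981), no. 2, 1--36.

\bibitem{Man1} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. 116 (1982), 503--540.

\bibitem{Man2} R. Ma\~n\'e, \emph{A proof of the $C^1$ stability conjecture}, Publ. Math. IH\'ES 66 (1988), 161--210.

\bibitem{PR} C. Pugh and C. Robinson, \emph{The $C^1$ closing lemma, including Hamiltonians}, Ergodic Theory Dynam. Systems 3 (1983), 261--313.

\bibitem{SGW} Y. Shi, S. Gan and L. Wen, \emph{On the singular-hyperbolicity of star flows}, J. Mod. Dyn. 8 (2014), 191--219.

\bibitem{Wang} X. Wang, \emph{Hyperbolicity versus weak periodic orbits inside homoclinic classes}, Ergodic Theory Dynam. Systems 38 (2018), 2345--2400.

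\bibitem{Wen} L. Wen, \emph{On the $C^1$ stability conjecture for flows}, J. Differential Equations 129 (1996), 334--357.

\bibitem{WX} L. Wen and Z. Xia, \emph{$C^1$ connecting lemmas}, Trans. Amer. Math. Soc. 352 (2000), 5213--5230.

\bibitem{XW} X. Wen, \emph{Structurally stable homoclinic classes}, Discrete Contin. Dyn. Syst. 36 (2016), 1693--1707.

\bibitem{WW} X. Wen and L. Wen, \emph{Codimension one structurally stable chain classes}, Trans. Amer. Math. Soc. 368 (2016), 3849--3870.

\end{thebibliography}

\end{document}
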